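\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathbb O}
\newcommand{\cS}{\mathcal S}

\title{Spherical $\Theta$-correspondences for $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magaard and Savin determined the $\Theta$-lifts to $G_2$ of the tempered spherical representations of $PGL_3$ and $PGSp_6$ over a $p$-adic field. We prove both theorems by one short argument. A dense orbit and a central element replace the filtration by orbits and the induction on the rank.
\end{abstract}

\maketitle

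\section*{Introduction}

Fix a $p$-adic field $F$, with $p$ arbitrary, and let $V$ be the minimal representation of the split adjoint group $G$ of type $E_6$ or $E_7$ over $F$. The group $G$ contains a dual pair
\[
G_2(F)\times H,\qquad H=PGL_3(F)\ \text{ or }\ PGSp_6(F),
\]
respectively. For an irreducible representation $\sigma$ of $H$, write $\Theta(\sigma)$ for the set of irreducible representations $\pi$ of $G_2(F)$ such that $V$ maps onto $\pi\otimes\sigma$.

Magaard and Savin \cite[Theorems 4.4 and 5.4]{MS} showed that, for tempered spherical $\sigma$, the set $\Theta(\sigma)$ is the one predicted by the inclusions of dual groups
\[
SL_3(\C)\subset G_2(\C)\subset Spin_7(\C).
\]
They filter a Jacquet module $V_U$ in three layers: two come from orbits on a cone, and one from the vertex of the cone. They identify each layer, separate the layers by eigenvalues of the Bernstein center, and use the theorem for $E_6$ to treat the vertex in $E_7$. Savin and Woodbury \cite{SW} proved a matching of spherical Hecke operators by checking it layer by layer, with an induction on the rank starting from $D_4$. The general results of Gan and Savin \cite{GS} also rely on these filtrations.

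In this paper we reprove the two theorems together, and we compute with one orbit only. The small orbit lies in the closure of the large one, so an identity between operators on locally constant functions need only be checked on the large orbit. The vertex is removed by a quadratic polynomial $\Delta$ in a central element of the Levi factor. The point is that $\Delta$ never kills the whole Jacquet module of a tempered spherical representation. Thus we need not know how the dual pair acts on the vertex layer, and there is no induction. The lifts themselves are given by an explicit integral.

Several ingredients are borrowed. The model of $V$ is due to Savin \cite{S}. The Jacquet functor and its large orbit are those of \cite{MS}, where central elements also appear, as a means of splitting extensions. Matching Hecke operators by restriction to a null cone goes back to Rallis \cite{R} for classical pairs. The comparison of left and right translations on $GL_2$ is used in \cite{SW}; see \cite{MT} for Bernstein centers and classical pairs of type II. Our integral is of the kind introduced by Tate and by Godement and Jacquet. No result of \cite{MS} is assumed. We do not treat the lifts starting from $G_2$, or the group $E_8$, which are the subject of \cite[Section 8]{MS}.

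Section 1 contains the background on $V$ from which all the known proofs start. Section 2 describes the dense orbit and defines $\Delta$. Section 3 collects what we need about spherical representations, and Section 4 proves the two theorems, stated together as Theorem \ref{main}.

\section{Minimal representation}

Put $n=2$ for $E_6$ and $n=3$ for $E_7$. Let $\varpi$ be a uniformizer of $F$, with $|\varpi|=q^{-1}$. Let $P=MN$ be a maximal parabolic subgroup of $G$ with $N$ abelian, so that $M$ has type $D_5$ or $E_6$. The center of $M$ is $F^\times$, acting on $N$ by scalar multiplication. Let $\mu$ be the power of the modulus character $\delta_P$ which equals $|t|^{2n}$ on the center.

The Killing form and an additive character of $F$ attach to each $x$ in the opposite radical $\bar N$ a character $\psi_x$ of $N$. Let $\omega\subset\bar N$ be the $M$-orbit of highest weight vectors. We use two properties of $V$.

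\begin{itemize}
\item[(V1)] For $x\ne0$, the space $V_{N,\psi_x}$ has dimension one if $x\in\omega$, and is zero otherwise.
\item[(V2)] $V_N\cong (V_M\otimes\mu^{1/2})\oplus\mu$, where the center of $M$ acts trivially on $V_M$.
\end{itemize}

Property (V1) expresses minimality. Near the identity, the character of $V$ is the Fourier transform of the minimal nilpotent orbit plus a constant \cite{S}, and (V1) follows by the theorem of M\oe glin and Waldspurger \cite{MW}, extended to $p=2$ in \cite{V}. Property (V2) is \cite[Proposition 4.1]{S}.

The following consequence is well known; see \cite[Theorem 6.5]{S} for $E_7$. We include the deduction for completeness.

\begin{proposition}\label{model}
The kernel of $V\to V_N$ is $C_c^\infty(\omega)$, where $u\in N$ and $m\in M$ act by
\[
(uf)(x)=\psi_x(u)f(x),\qquad (mf)(x)=\mu(m)f(m^{-1}x).
\]
\end{proposition}

\begin{proof}
View $V$ as the space of compactly supported sections of an $M$-equivariant sheaf on $\bar N$ with stalks $V_{N,\psi_x}$, as in \cite{BZ}. The kernel consists of the sections supported away from $0$. By (V1), it is compactly induced from $M_xN$, where $x\in\omega$ and the stabilizer $M_x$ acts on the stalk by a character $\nu$. We must show that $\nu=\mu$ on $M_x$.

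Choose a Borel subgroup of $G$ inside $P$, with torus in $M$. Let $\alpha$ be the simple root occurring in $N$, and take for $x$ a root vector of $-\alpha$. Then $M_x$ is generated by the torus $\ker\alpha$ and by root subgroups, among them all the positive ones of $M$. Since $\ker\alpha$ acts non-trivially on each of these, they consist of commutators, and $\nu$ is trivial on them. So the stalk is the Whittaker quotient of the Jacquet module $W$ of $V$ for the rank one Levi subgroup attached to $\alpha$. By (V2), some irreducible subquotient of $W$ has $\mu$ as an unnormalized exponent. This subquotient is not a character, because $\mu\circ\alpha^\vee\ne1$, so it is generic. The center $\ker\alpha$ acts on it by $\mu$, and hence acts by $\mu$ on the stalk.
\end{proof}

\section{Dual pairs $G_2(F)\times PGL_3(F)$ and $G_2(F)\times PGSp_6(F)$}

From now on, parabolic induction and Jacquet functors are normalized, and $G_2$ stands for $G_2(F)$.

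We use the standard coordinates for the dual pairs; see \cite{A} and \cite[Section 3]{SW}. Let $\Oc$ be the split octonions, $\Oc_0$ the traceless ones, and $J$ the space of hermitian $3\times3$ matrices over $\Oc$. The group $G_2=\operatorname{Aut}(\Oc)$ acts on $J$ entrywise, and $l\in GL_3(F)$ acts by $j\mapsto\det(l)^{-1}\,l\,j\,l^t$. For $E_7$ we have $\bar N=J$. For $E_6$, the space $\bar N$ consists of the matrices supported in the positions $(1,3)$, $(2,3)$, $(3,1)$, $(3,2)$, and $l\in GL_2(F)$ acts as $\diag(l,1)$.

In both cases $\omega$ is the set of elements of rank one in $\bar N$, and $Q=H\cap P=LU$ is a maximal parabolic subgroup of $H$ with $L=GL_n(F)$. The opposite radical $\bar U\subset\bar N$ consists of the matrices with entries in $F$. The center of $L$ is that of $M$, and $\dim U=n(n-1)$. Therefore
\begin{equation}\label{chars}
\mu(l)=|\det l|^2,\qquad \delta_Q(l)=|\det l|^{n-1}\qquad(l\in L).
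\end{equation}

The annihilator $U^\perp\subset\bar N$ of $U$ consists of the matrices
\[
\begin{pmatrix}0&x_3&-x_2\\-x_3&0&x_1\\x_2&-x_1&0\end{pmatrix},\qquad x_i\in\Oc_0,
\]
with $x_3=0$ if $n=2$. We identify it with the space of rows $x=(x_1,\dots,x_n)$, on which $(g,l)\in G_2\times L$ acts by $x\mapsto gxl^{-1}$. A non-zero traceless element of $J$ has rank one exactly when its square is zero. Squaring the matrix above gives
\[
\omega_0:=\omega\cap U^\perp=\{x\ne0 \mid x_ix_k=0\text{ for all }i,k\}.
\]

Call a subspace of $\Oc_0$ \emph{null} if the multiplication vanishes on it. Every null subspace lies in a null plane, and $G_2$ is transitive on null planes \cite[Section 3.1]{SW}. Fix a null plane with basis $e_1,e_2$. Its stabilizer is a parabolic subgroup $P_2$ of $G_2$. For $g\in P_2$ write $g(e_1,e_2)=(e_1,e_2)b$. The map $g\mapsto b$ identifies the Levi factor with $GL_2(F)$, and $\delta_{P_2}(g)=|\det b|^3$.

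For a non-zero $2\times2$ matrix $m$, let $x(m)\in\omega_0$ be the row $(e_1,e_2)m$, followed by a zero if $n=3$.

\begin{lemma}\label{dense}
The $G_2\times L$-orbit of $x(1)$ is dense in $\omega_0$.
\end{lemma}

\begin{proof}
The entries of $x\in\omega_0$ lie in a null plane. After acting by $G_2$ we may write $x=(e_1,e_2)m$ for a $2\times n$ matrix $m$. The matrices of rank two are dense and form one $L$-orbit.
\end{proof}

Let $r$ be the Jacquet functor of $H$ with respect to $Q$. Let $z\in L$ be the scalar matrix $\varpi$, and put
\[
\Delta=(z-q^{n-3})(z-q^{-3}).
\]
This operator acts on every representation of $G_2\times L$ and commutes with the group.

\begin{proposition}\label{jacquet}
The $G_2\times L$-module $r(V)$ contains $\cS=C_c^\infty(\omega_0)$, with the action
\[
((g,l)f)(x)=|\det l|^{(5-n)/2}f(g^{-1}xl),
\]
and $\Delta\, r(V)\subset\cS$.
\end{proposition}

\begin{proof}
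Averaging $f\in C_c^\infty(\omega)$ over a compact open subgroup $U_c\subset U$ multiplies it by the characteristic function of $U_c^\perp$. These closed sets decrease to $U^\perp$ as $U_c$ grows, and $f$ has compact support. So some average vanishes if and only if $f$ vanishes on $\omega_0$. Thus $C_c^\infty(\omega)_U=\cS$, and Proposition \ref{model} gives an exact sequence
\[
0\to\cS\to r(V)\to\delta_Q^{-1/2}\otimes V_N\to0 .
\]
The formula for the action follows from \eqref{chars}. By (V2), the last term is a direct sum of two spaces on which $z$ acts by $q^{-n(3-n)/2}$ and $q^{-n(5-n)/2}$. For $n=2,3$ these numbers are $q^{n-3}$ and $q^{-3}$.
\end{proof}

We now restrict functions to the rows $x(m)$. If $n=2$, put $Q_2=L$ and $a=l$. If $n=3$, let $Q_2\subset L$ be the parabolic subgroup of matrices
\[
l=\begin{pmatrix}a&0\\ *&c\end{pmatrix},\qquad a\in GL_2(F),\quad c\in F^\times,
\]
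so that $\delta_{Q_2}(l)=|c|^2|\det a|^{-1}$. In both cases
\[
g^{-1}x(m)l=x(b^{-1}ma),\qquad |\det l|^{(5-n)/2}=\delta_{Q_2}(l)^{1/2}|\det a|^{3/2}
\]
for $(g,l)\in P_2\times Q_2$. For $f\in\cS$ define a function on $GL_2(F)$ by
\[
f^\flat(m)=|\det m|^{3/2}f(x(m)).
\]
Then
\begin{equation}\label{flat}
((g,l)f)^\flat(m)=\delta_{P_2}(g)^{1/2}\,\delta_{Q_2}(l)^{1/2}\,f^\flat(b^{-1}ma).
\end{equation}
In other words, $f\mapsto f^\flat$ is a morphism from the Jacquet module of $\cS$ for $P_2\times Q_2$ to functions on $GL_2(F)$. There $b$ acts by left translation, $a$ acts by right translation, and $c$ acts trivially.

\section{Some facts about spherical representations}

For a split adjoint group, the unramified unitary principal series are irreducible (\cite{Ke}, \cite{Ka}). They are the tempered spherical representations. Their Satake parameters are the compact elements of the dual group, that is, the semisimple elements whose eigenvalues have absolute value one.

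Next we recall a part of the Bernstein center \cite{BD}. Let $R$ be a split reductive group over $F$. Each regular class function $\xi$ on the dual group $\hat R$ defines an operator $\xi_R$ on every smooth representation of $R$. It commutes with all morphisms and has the following properties.

\begin{itemize}
\item[(B1)] On an irreducible subquotient of an unramified principal series with parameter $s$, it is the scalar $\xi(s)$. On every other irreducible representation it is zero.
\item[(B2)] On the Jacquet module with respect to a parabolic subgroup with Levi factor $R'$, it induces the operator attached to $\xi|_{\hat R'}$.
\item[(B3)] Consider functions on $R$ which are bi-invariant under some compact open subgroup. The operator attached to $\xi$ by left translation equals the operator attached to $s\mapsto\xi(s^{-1})$ by right translation.
\end{itemize}
The last property holds because $\xi_R$ is convolution with a conjugation invariant distribution.

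Write $(A,A')=(PGL_3(F),G_2)$ for $E_6$ and $(A,A')=(G_2,PGSp_6(F))$ for $E_7$. Let $\Phi:\hat A\to\hat A'$ be the standard inclusion. Thus $SL_3(\C)$ is generated by the long root subgroups of $G_2(\C)$, and $G_2(\C)$ is the stabilizer in $Spin_7(\C)$ of a non-isotropic vector of the spin representation.

Let $\iota_{G_2}:GL_2(\C)\to G_2(\C)$ be the inclusion of the dual of the Levi factor of $P_2$. Let $\iota_H:GL_2(\C)\to\hat L\subset\hat H$ be given by $s\mapsto s$ if $n=2$, and by $s\mapsto\diag(s,1)$ if $n=3$.

\begin{lemma}\label{param}
Let $s=\diag(s_1,s_2)$. Then $\Phi(\iota_A(s))$ is conjugate to $\iota_{A'}(s)$, and $\iota_{G_2}(s^{-1})$ is conjugate to $\iota_{G_2}(s)$. Moreover, two semisimple elements of $G_2(\C)$ which are conjugate in $Spin_7(\C)$ are conjugate in $G_2(\C)$.
\end{lemma}

\begin{proof}
A semisimple class in $G_2(\C)$ is determined by its eigenvalues in the representation of dimension $7$, since the exterior square of that representation is the sum of the two fundamental ones. This proves the last assertion.

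Let $\epsilon_i$ and $\lambda_i$ be the standard characters and cocharacters of the diagonal torus of a general linear group. In the coordinates given by $P_2$, the long roots of $G_2$ are $\pm(2\epsilon_1-\epsilon_2)$, $\pm(2\epsilon_2-\epsilon_1)$, $\pm(\epsilon_1+\epsilon_2)$. Their coroots are $\pm\lambda_1$, $\pm\lambda_2$, $\pm(\lambda_1+\lambda_2)$. So the seven eigenvalues of $\iota_{G_2}(s)$ are
\begin{equation}\label{seven}
1,\quad s_1^{\pm1},\quad s_2^{\pm1},\quad (s_1s_2)^{\pm1},
\end{equation}
and the second assertion follows.

For $PGL_3$ we have $\iota_H(s)=\diag(s_1,s_2,(s_1s_2)^{-1})$, whose image in $G_2(\C)$ has the eigenvalues \eqref{seven}. For $PGSp_6$, the action of $L$ on $\bar U$ shows that the long roots are $\pm(\epsilon_1+\epsilon_2+\epsilon_3-2\epsilon_i)$. The spin weights are the eight cocharacters pairing to $\pm1$ with all of them, namely $\pm\lambda_i$ and $\pm(\lambda_1+\lambda_2+\lambda_3)$. Hence $\iota_H(s)$ fixes the hyperbolic plane with weights $\pm\lambda_3$ pointwise. It is therefore conjugate into $G_2(\C)$, where its eigenvalues are again \eqref{seven}.
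\end{proof}

\begin{lemma}\label{nonzero}
If $\sigma$ is a tempered spherical representation of $H$, then $\Delta\, r(\sigma)\ne0$.
\end{lemma}

\begin{proof}
Write $\sigma=\Ind_B^H\chi$, where $B\subset Q$ is a Borel subgroup with torus $T\subset L$ and $\chi$ is unramified and unitary. Let $r_T$ denote the Jacquet functor to $T$. It is enough to show that $\Delta\ne0$ on $r_T(\sigma)$. The composition factors of this space are unitary characters, so $z-q^{-3}$ is invertible on it. It remains to show that $z$ is not a scalar.

Let $\beta$ be the simple root occurring in $U$, and let $\sigma'$ be the principal series attached to $\chi$ of the rank one Levi subgroup defined by $\beta$. Since $\sigma$ is irreducible and induced from $\sigma'$, the representation $\sigma'$ is irreducible, and the two-dimensional space $r_T(\sigma')$ is a quotient of $r_T(\sigma)$. We have $\beta(z)=\varpi$. So $T$ is generated by $z$, by its maximal compact subgroup, and by the center $\ker\beta$ of the Levi subgroup. The last two act on $r_T(\sigma')$ by scalars. If $z$ did so too, then $r_T(\sigma')\cong\chi\oplus\chi$, and
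\[
\End(\sigma')=\Hom_T(r_T(\sigma'),\chi)
\]
would have dimension two. This contradicts Schur's lemma.
\end{proof}

\section{$\Theta$-lifts from $PGL_3(F)$ and $PGSp_6(F)$}

For a regular class function $\xi$ on $\hat A'$, put
\[
D_\xi=\xi_{A'}-(\xi\circ\Phi)_A .
\]
This operator acts on every smooth representation of $G_2\times H$.

\begin{proposition}\label{match}
We have $\Delta D_\xi=0$ on $r(V)$.
\end{proposition}

\begin{proof}
By (B2), the operator induced by $D_\xi$ on $r(V)$ is the difference of elements of the Bernstein centers of $G_2$ and $L$. So it preserves $\cS$ and commutes with $G_2\times L$. Since $\Delta\,r(V)\subset\cS$, it suffices to show that $D_\xi$ vanishes on $\cS$.

By Lemma \ref{param}, the functions $\xi\circ\iota_{A'}$ and $\xi\circ\Phi\circ\iota_A$ are one and the same class function $\eta$ on $GL_2(\C)$, and $\eta(s^{-1})=\eta(s)$. By \eqref{flat} and (B2), the map $f\mapsto f^\flat$ carries the two terms of $D_\xi$ to the operators attached to $\eta$, one by left and the other by right translation. These agree by (B3). Hence $(D_\xi f)(x(1))=0$ for all $f\in\cS$.

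Applying this to the translates of $f$, we find that $D_\xi f$ vanishes on the orbit of $x(1)$. It is locally constant, so it is zero by Lemma \ref{dense}.
\end{proof}

\begin{proposition}\label{exist}
Let $s=\diag(s_1,s_2)$ with $|s_1|=|s_2|=1$. Let $\pi$ and $\sigma$ be the tempered spherical representations of $G_2$ and $H$ with parameters $\iota_{G_2}(s)$ and $\iota_H(s)$. Then $\pi\otimes\sigma$ is a quotient of $V$.
\end{proposition}

\begin{proof}
For $w\in\C$, let $\chi_w$ be the unramified character of the upper triangular subgroup of $GL_2(F)$ with parameter $q^{w}s$. For $f\in\cS$ put
\[
Z_w(f)=\int f(x(m))\,\chi_w(m)^{-1}\,|\det m|\;dy\,d^\times y_1\,d^\times y_2,
\qquad m=\begin{pmatrix}y_1&y\\0&y_2\end{pmatrix}.
\]
The function $f(x(m))$ is bounded, with bounded support in the space of matrices, and $|\chi_w(m)^{-1}|=|y_1y_2|^{\operatorname{Re}w}$. So the integral converges and is holomorphic for $\operatorname{Re}w>-1$. If $f$ is the characteristic function of a small compact open neighborhood of $x(1)$, then $Z_0(f)>0$.

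Take $(g,l)\in P_2\times Q_2$ such that $b$ and $a$ are upper triangular, with diagonal entries $b_i$ and $a_i$. The substitution $m\mapsto b^{-1}ma$ multiplies $y_i$ by $a_i/b_i$. It multiplies $y$ by $a_2/b_1$ and then translates it. Thus \eqref{flat} gives
\begin{equation}\label{equiv}
Z_w((g,l)f)=\delta_{P_2}(g)^{1/2}\Big|\frac{b_1}{b_2}\Big|^{1/2}\chi_w(b)^{-1}\cdot
\delta_{Q_2}(l)^{1/2}\Big|\frac{a_1}{a_2}\Big|^{1/2}\chi_w(a)\cdot Z_w(f).
\end{equation}

Let $\ell_w$ be the composite
\[
V\longrightarrow r(V)\xrightarrow{\ \Delta\ }\cS\xrightarrow{\ Z_w\ }\C .
\]
By \eqref{equiv}, it transforms under a fixed Borel subgroup $\mathbf B$ of $G_2\times H$ by $\delta_{\mathbf B}^{1/2}\nu_w$, where $\nu_w$ is unramified and holomorphic in $w$. The parameter of $\nu_0$ is $(\iota_{G_2}(s^{-1}),\iota_H(s))$, so $\Ind_{\mathbf B}^{G_2\times H}\nu_0=\pi\otimes\sigma$ by Lemma \ref{param}.

Taking $(g,l)=(1,z)$ in \eqref{equiv} shows that, for $f\in\cS$,
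\[
Z_w(\Delta f)=(s_1s_2q^{2w}-q^{n-3})(s_1s_2q^{2w}-q^{-3})\,Z_w(f).
\]
Hence the holomorphic functions $w\mapsto\ell_w(v)$, $v\in V$, are not all identically zero. Let $k$ be the least of their orders of vanishing at $w=0$. Then $\lim_{w\to0}w^{-k}\ell_w$ is a non-zero functional on $V$ which transforms by $\delta_{\mathbf B}^{1/2}\nu_0$. Frobenius reciprocity gives a non-zero map $V\to\pi\otimes\sigma$. It is onto because the target is irreducible.
\end{proof}

The theorems of Magaard and Savin follow from these two propositions.

\begin{theorem}\label{main}
Let $\sigma$ be a tempered spherical representation of $H$ with Satake parameter $s_\sigma$.
\begin{enumerate}
\item If $H=PGL_3(F)$, then $\Theta(\sigma)=\{\pi\}$, where $\pi$ is the tempered spherical representation of $G_2(F)$ with parameter $\Phi(s_\sigma)$.
\item If $H=PGSp_6(F)$, then $\Theta(\sigma)$ is empty unless $s_\sigma$ is conjugate to $\Phi(s_\pi)$, where $s_\pi$ is the parameter of a tempered spherical representation $\pi$ of $G_2(F)$. When this condition holds, $\Theta(\sigma)=\{\pi\}$.
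\end{enumerate}
\end{theorem}

\begin{proof}
Every compact element of $\hat A$ is conjugate to $\iota_A(s)$ for some $s$ as in Proposition \ref{exist}. By that proposition and Lemma \ref{param}, the representation $\pi$ of the statement belongs to $\Theta(\sigma)$ in both cases.

Conversely, let $\tau\in\Theta(\sigma)$. By (B1), each $D_\xi$ acts on $\tau\otimes\sigma$ by a scalar. Since $\tau\otimes r(\sigma)$ is a quotient of $r(V)$, it is killed by $\Delta D_\xi$. By Lemma \ref{nonzero} it is not killed by $\Delta$. So the scalar is zero for every $\xi$.

Taking $\xi=1$, we see that $\tau$ is a subquotient of an unramified principal series, say with parameter $s_\tau$. Class functions separate semisimple classes. Letting $\xi$ vary, we conclude that $s_\tau$ is conjugate to $\Phi(s_\sigma)$ in case (1), and that $s_\sigma$ is conjugate to $\Phi(s_\tau)$ in case (2). In either case $s_\tau$ is compact, and its class is determined by $s_\sigma$; in case (2) this is the last assertion of Lemma \ref{param}. The principal series with parameter $s_\tau$ is therefore irreducible, and $\tau$ is the tempered spherical representation named in the statement.
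\end{proof}

\noindent\emph{Remark.} Lemma \ref{nonzero} holds for every spherical $\sigma$. Indeed, if $\sigma$ is not tempered, then as a Langlands quotient it embeds in some $\Ind_B^H\chi$ with $|\chi(z)|>1$, and $\Delta$ does not vanish on the exponent $\chi$. By Proposition \ref{match}, the $H$-module $D_\xi V$ then has no spherical subquotient. So $D_\xi$ vanishes on the vectors of $V$ fixed by a hyperspecial subgroup of $H$. This recovers the cases $E_6$ and $E_7$ of \cite[Theorem 1.1]{SW}.

\end{document}
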